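# The Kim–Pass variance theorem by contraction to the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Pass proved that a complete Riemannian manifold is simply connected and nonpositively curved if and only if the variance is displacement convex. By a longer argument they also proved a Jensen inequality for the variance at Wasserstein barycenters. We prove both results in one short cycle of implications, using only textbook Riemannian geometry and the fact that the Wasserstein distance is a metric. The main step is to contract a measure toward its own mean. The proof needs no compactness, and it gives the stronger Jensen inequality for the standard deviation.

## 1. The theorem and its earlier proof

Let $M$ be a connected complete Riemannian manifold, with distance $d$ and sectional curvature $K$. Let $P_2(M)$ be the space of Borel probability measures with finite second moment, with the metric
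$$W(\nu,\mu)=\inf\big\{(\mathbb E\,d^2(X,Y))^{1/2} : X\sim\nu,\ Y\sim\mu\big\}.$$
Its constant-speed minimizing geodesics are the displacement interpolations [13, Cor. 7.22]. A functional is *displacement convex* if it is convex along all of them. Put
$$\operatorname{var}\mu=\min_{z\in M}\int d^2(z,x)\,d\mu(x)=\min_{z\in M}W^2(\delta_z,\mu),\qquad \sigma(\mu)=\sqrt{\operatorname{var}\mu}.$$
The minimum exists because closed balls are compact. We call a minimizer a *mean* of $\mu$. The function $\sigma$ is the distance to the set of Dirac masses, so it is continuous.

Let $\Omega$ be a Borel probability measure on $P_2(M)$ with finite second moment. A *barycenter* of $\Omega$ is any $\nu\in P_2(M)$ minimizing $\int W^2(\nu,\mu)\,d\Omega(\mu)$.

**Theorem.** *The following are equivalent.*

* **(a)** *$M$ is simply connected and $K\le 0$.*
* **(b)** *The variance is displacement convex.*
* **(c)** *$\operatorname{var}\nu\le\int\operatorname{var}\mu\,d\Omega(\mu)$ for every such $\Omega$ and every barycenter $\nu$ of $\Omega$.*

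*When these hold, every barycenter $\nu$ of $\Omega$ satisfies the stronger inequality*
$$\sigma(\nu)\le\int\sigma(\mu)\,d\Omega(\mu).\tag{1}$$

By the Cartan–Hadamard theorem, "simply connected" in (a) can be replaced by "homeomorphic to $\mathbb R^n$".

### What was known

The equivalence (a)⇔(b) is the main theorem of Kim and Pass [1]. They also prove (a)⇒(c) on compact convex domains, and they remark that a noncompact version should hold. Theirs is the simplest earlier proof I know. In the arXiv version it has three parts.

* **(a)⇒(b).** Interpolations are represented by the Brenier–McCann theorem [11]. The convexity of the squared distance between two geodesics, quoted from Sturm [12], is then integrated. This part is short once those two results are granted.
* **(b)⇒(a).** There are two separate constructions. For the topology, one finds a cut point and invokes the theorem of Cordero-Erausquin, McCann and Schmuckenschläger [5] that $d^2$ fails to be semiconvex at the cut locus. For the curvature, one uses a four-point configuration whose existence is asserted without proof.
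* **(a)⇒(c).** This uses the convexity from the first part, the uniqueness and absolute continuity of barycenters (see [10]), the Agueh–Carlier optimality condition [2], and a first variation formula. Stability lemmas and two further reductions then handle general $\Omega$.

### What is new

We prove (a)⇒(c)⇒(b)⇒(a).

* One estimate, (5) below, replaces both the first and the third part above. It comes from expanding a square in a tangent space.
* One claim gives both the topology and the curvature, with no cut locus and no special configuration.
* None of the quoted results listed above is used. The proof does not even need the existence of optimal couplings.
* The noncompact case of (c) and the sharper inequality (1), neither of which is proved in [1], need no extra work.

The geometric inputs are the Hopf–Rinow theorem, the Gauss lemma, the Jacobi equation, and the Cartan–Hadamard theorem [7]. The last of these says that under (a) every $\exp_p$ is a diffeomorphism.

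Several ideas are borrowed. Testing with two-atom measures comes from [1]. Describing nonpositive curvature by convexity of the distance goes back to Busemann [4], and linearizing at the mean is standard since Karcher [9]. Bertrand and Kloeckner [3] exploit comparison properties of $W$ based at Dirac masses. Estimate (5) is an explicit form of an evolution variational inequality. Daneri and Savaré [6] used such inequalities to prove geodesic convexity, and Han, Liu and Zhu [8] used them to prove Jensen inequalities. We need no results from that theory.

## 2. Proof of the theorem

### Two-point means, and (c)⇒(b)

Let $(x_t)_{0\le t\le1}$ be a constant-speed minimizing geodesic in any metric space. If a point $y$ has distances $p,q$ from $x_0,x_1$, then
$$(1-t)p^2+tq^2=t(1-t)(p+q)^2+\big((1-t)p-tq\big)^2\ge t(1-t)\,d^2(x_0,x_1),$$
with equality for $y=x_t$. In other words,
$$(1-t)\delta_{x_0}+t\delta_{x_1}\ \text{ has $x_t$ as a mean, and has variance }\ t(1-t)\,d^2(x_0,x_1).\tag{2}$$

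Apply this in the metric space $P_2(M)$. The point $\mu_t$ of a geodesic is a barycenter of $(1-t)\delta_{\mu_0}+t\delta_{\mu_1}$. Hence (c) implies (b).

### (a)⇒(c)

Assume (a) and write $\log_z=\exp_z^{-1}$. We recall two standard facts, with their proofs.

**(i)** *We have $|\log_z x|=d(z,x)$ and $|\log_zx-\log_zy|\le d(x,y)$.*

The equality holds because the geodesic from $z$ to $x$ is unique. For the inequality, take $u\ne0$ and consider the Jacobi field $J(t)=(d\exp_z)_{tv}(tu)$ along $\gamma(t)=\exp_z(tv)$. For $t>0$ it is nonzero, and
$$|J|\,|J|''=|J'|^2-(|J|')^2-\langle R(J,\gamma')\gamma',J\rangle\ge0 .$$
So $|J|$ is convex and vanishes at $0$, which gives $|J(1)|\ge|J'(0)|=|u|$. Thus the differential of $\log_z$ has norm at most $1$.

**(ii)** *If $z$ is a mean of $\nu$, then $\int\log_zx\,d\nu(x)=0$.*

The gradient of $d^2(\cdot,x)$ at $z$ is $-2\log_zx$. Its norm is $2d(z,x)$, so we may differentiate $\int d^2(\cdot,x)\,d\nu(x)$ under the integral at the minimum point $z$.

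**Lemma.** *If $\nu,\mu\in P_2(M)$ and $z$ is a mean of $\nu$, then*
$$\sigma(\nu)^2+W^2(\delta_z,\mu)\le W^2(\nu,\mu)+2\sigma(\nu)\sigma(\mu).\tag{3}$$

*Proof.* Let $w$ be a mean of $\mu$, and let $(X,Y)$ be any coupling of $\nu$ and $\mu$. Put $U=\log_zX$ and $V=\log_zY$. By (ii), $\mathbb EU=0$. By (i), the left side of (3) equals
$$\begin{aligned}
\mathbb E|U|^2+\mathbb E|V|^2&=\mathbb E|U-V|^2+2\,\mathbb E\langle U,\,V-\log_zw\rangle\\
&\le \mathbb E\,d^2(X,Y)+2\,\mathbb E\big[d(z,X)\,d(w,Y)\big].
\end{aligned}$$
Apply Cauchy–Schwarz to the last term and take the infimum over couplings. ∎

By (2), the case $\nu=(1-t)\delta_{x_0}+t\delta_{x_1}$, $\mu=\delta_y$ of the lemma is the classical inequality
$$d^2(x_t,y)\le(1-t)\,d^2(x_0,y)+t\,d^2(x_1,y)-t(1-t)\,d^2(x_0,x_1).\tag{4}$$

Now contract $\nu$ toward its mean $z$. For $0<t<1$, let $\nu_t$ be the image of $\nu$ under $x\mapsto\exp_z((1-t)\log_zx)$. Given a coupling $(X,Y)$ of $\nu$ and $\mu$, apply (4) with $(x_0,x_1,y)=(X,z,Y)$. Take expectations and the infimum over couplings, and then use (3):
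$$\begin{aligned}
W^2(\nu_t,\mu)&\le(1-t)\,W^2(\nu,\mu)+t\,W^2(\delta_z,\mu)-t(1-t)\,\sigma(\nu)^2\\
&\le W^2(\nu,\mu)+2t\,\sigma(\nu)\sigma(\mu)-t(2-t)\,\sigma(\nu)^2.
\end{aligned}\tag{5}$$

Suppose $\nu$ is a barycenter of $\Omega$. The measure $\nu_t$ does not depend on $\mu$, so $\int W^2(\nu,\mu)\,d\Omega\le\int W^2(\nu_t,\mu)\,d\Omega$. Integrating (5) and dividing by $t$ therefore gives
$$(2-t)\,\sigma(\nu)^2\le2\,\sigma(\nu)\int\sigma(\mu)\,d\Omega(\mu).$$
Letting $t\to0$ proves (1), and (c) follows by Cauchy–Schwarz.

### (b)⇒(a)

Assume (b). Here geodesics of $M$ have constant speed, possibly zero, and need not be minimizing.

**Claim.** *For any two geodesics $\alpha,\beta:\mathbb R\to M$, the function $f(t)=d^2(\alpha(t),\beta(t))$ is convex.*

*Proof.* Let $\mu_t=\frac12\delta_{\alpha(t)}+\frac12\delta_{\beta(t)}$. By (2), $f(t)=4\operatorname{var}\mu_t$.

Suppose $f(t_0)>0$. Choose an interval $I$ around $t_0$ so short that the arcs $\alpha|_I$ and $\beta|_I$ are minimizing, and both are shorter than the distance between them. For $s,t\in I$, a coupling of $\mu_s$ and $\mu_t$ sends some mass $\theta\in[0,\frac12]$ from each arc to the other. Its cost is least when $\theta=0$, so
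$$W^2(\mu_s,\mu_t)=\tfrac12\big(|\alpha'|^2+|\beta'|^2\big)(s-t)^2 .$$
Thus $(\mu_t)_{t\in I}$ is a geodesic, and $f$ is convex on $I$ by (b).

Now suppose $f$ exceeds its chord $\ell$ somewhere on a compact interval. Let $t_0$ be the leftmost maximum point of $f-\ell$ on that interval. It is an interior point, and $f(t_0)>\ell(t_0)\ge0$. So $f-\ell$ is convex near $t_0$, which is impossible at a leftmost maximum. ∎

*Topology.* By Hopf–Rinow in the universal cover, every class in $\pi_1(M,p)$ contains a geodesic $\alpha$ with $\alpha(0)=\alpha(1)=p$. Take $\beta\equiv p$. Then $f(0)=f(1)=0$, so the claim forces $\alpha$ to be constant. Hence $M$ is simply connected.

*Curvature.* Let $u,v\in T_pM$ be orthonormal. Let $J$ be the Jacobi field along $\gamma_0(t)=\exp_p(tv)$ with $J(0)=u$ and $J'(0)=0$. Write $J=\partial_s\gamma_s|_{s=0}$ for a smooth family of geodesics $\gamma_s$. By the claim,
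$$|J(t)|^2=\lim_{s\to0}s^{-2}d^2(\gamma_s(t),\gamma_0(t))$$
is a pointwise limit of convex functions. The Jacobi equation then gives
$$0\le(|J|^2)''(0)=2\langle J''(0),u\rangle=-2K(u,v).$$
This proves (a) and completes the proof of the theorem. ∎

## 3. Variants

Kim and Pass also treat more general paths, convex domains, and absolutely continuous test measures. We recover these here and add one extension. Nothing in this section is needed for the theorem.

### Non-optimal paths

Assume (a). Let $(X_t)_{0\le t\le1}$ be any random geodesic, and let $\mu_t$ be the law of $X_t$. This includes the "$W_2$-quasi-geodesics" of [1]. Then $\operatorname{var}\mu_t$ is convex in $t$.

It suffices to compare a time $t\in(0,1)$ with the endpoints. We may assume $\mu_0,\mu_1\in P_2(M)$, since otherwise an endpoint has infinite variance. Put $L^2=\mathbb E\,d^2(X_0,X_1)$ and let $z$ be a mean of $\mu_t$. By (3) and $2ab-a^2\le b^2$,
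$$W^2(\delta_z,\mu_0)\le t^2L^2+\operatorname{var}\mu_0,\qquad W^2(\delta_z,\mu_1)\le(1-t)^2L^2+\operatorname{var}\mu_1 .$$
Taking expectations in (4) with $y=z$ gives
$$\begin{aligned}
\operatorname{var}\mu_t&\le(1-t)W^2(\delta_z,\mu_0)+tW^2(\delta_z,\mu_1)-t(1-t)L^2\\
&\le(1-t)\operatorname{var}\mu_0+t\operatorname{var}\mu_1 .
\end{aligned}$$

### Convex domains

Assume (a), let $D\subset M$ be closed and convex, and let $\nu\in P_2(D)$ have mean $z$ in $M$. We show that $z\in D$.

Let $x_0$ be a point of $D$ nearest to $z$, and let $x_1\in D$. Then $d(x_t,z)\ge d(x_0,z)$. Insert this in (4) with $y=z$, divide by $t$, and let $t\to0$:
$$d^2(x_0,z)+d^2(x_0,x_1)\le d^2(z,x_1).$$
Integrating in $x_1$ against $\nu$ shows that $z=x_0$.

So the variance is the same in $D$ as in $M$, and the competitors $\nu_t$ lie in $P_2(D)$. The proofs of (1), (c) and (b) therefore apply unchanged in $P_2(D)$. For convexity along paths, a convex domain that is not closed can be replaced by its closure.

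The arXiv statement of the Jensen inequality in [1] leaves simple connectivity tacit. It cannot be dropped, as (c)⇒(a) applied to a flat torus shows.

### Absolutely continuous test measures

To deduce (a), it is enough to assume the convexity inequality for interpolations between compactly supported, absolutely continuous measures. We only need to recover the convexity of $f$ near a time $t_0$ with $f(t_0)>0$.

Take open strongly convex balls $A$ and $B$ around $\alpha(t_0)$ and $\beta(t_0)$, with diameters less than $d(A,B)$. If two measures each give mass $\frac12$ to $A$ and to $B$, then an optimal coupling moves no mass between the balls. Indeed, the masses moved in the two directions are equal, and rematching them inside the balls would lower the cost.

For $s,t$ near $t_0$, spread each atom of $\mu_s$ and $\mu_t$ uniformly over the $\varepsilon$-ball around it. Let $(\rho^\varepsilon_\lambda)_{0\le\lambda\le1}$ be the displacement interpolation between the two resulting measures. Minimizing geodesics in $A$ and in $B$ depend continuously on their endpoints. Hence $\rho^\varepsilon_\lambda\to\mu_{(1-\lambda)s+\lambda t}$ in $W$ as $\varepsilon\to0$. Since the variance is continuous, the convexity inequality passes to the limit.

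### CAT(0) spaces

Statements (1), (c) and (b) hold in every complete separable CAT(0) space. There (4) is the definition, so only the lemma needs a different proof. Means exist, and by [12, Props. 2.4, 4.3, 4.4],
$$d^2(x,w)+d^2(y,z)\le d^2(x,y)+d^2(z,w)+2\,d(x,z)\,d(y,w)$$
for any four points, while
$$\operatorname{var}\nu+d^2(z,w)\le\int d^2(x,w)\,d\nu(x)$$
when $z$ is the mean of $\nu$. Let $w$ be the mean of $\mu$. Integrate the first inequality against a coupling of $\nu$ and $\mu$, add the second, and apply Cauchy–Schwarz. Taking the infimum over couplings gives (3). The rest of the proof is unchanged, with $\nu_t$ obtained by moving each point a fraction $t$ of the way to $z$.
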